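# Uniqueness of associative structures on truncated Brown–Peterson and Johnson–Wilson spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the multiplication on $BP\langle n\rangle$ or $E(n)$ comes from a unique $E_1$ ring. At a prime $p$, every form of $BP\langle n\rangle$ underlies exactly one $E_1$ ring up to equivalence if $n\le p$, and uncountably many if $n>p$. For the uncompleted Johnson–Wilson spectrum $E(n)$ the same dichotomy holds, with uniqueness exactly when $n\le 2p-2$. For example, at the prime $2$ the $E_1$ structure on $\mathrm{tmf}_1(3)$ is unique, while those on $BP\langle 3\rangle$ and $E(3)$ are not.

**Contents.** 1. Introduction. 2. Associative structures and Hochschild cohomology. 3. Hochschild homology at height $h$. 4. Associative structures on $BP\langle n\rangle$. 5. Associative structures on $E(n)$.

## 1. Introduction

An $E_1$, or $A_\infty$, structure is what makes it possible to do algebra over a ring spectrum. Module categories, topological Hochschild homology and algebraic K-theory are all defined in terms of it. In chromatic homotopy theory such structures are usually built by obstruction theory after infinitely many choices, so one wants to know whether the result depends on the choices.

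For the basic $K(n)$-local ring spectra this is settled. Robinson [Rob] constructed uncountably many $A_\infty$ structures on Morava K-theory, and Angeltveit [An2] proved that they all give equivalent $E_1$ rings. Uniqueness for the completed Johnson–Wilson spectrum is due to Baker [Bak], and for Lubin–Tate spectra to Hopkins–Miller [Rez].

The spectra $BP\langle n\rangle$ and $E(n)$ involve all heights $0\le h\le n$ at once. They admit $E_1$ structures by work of Lazarev [Laz] and Angeltveit [An1]. The invariants of such structures have been studied by Hahn–Wilson [HW], Ausoni–Richter [AR], Angelini-Knoll–Culver–Höning [ACH] and Angelini-Knoll [AK], among others.

Less is known about uniqueness. For $n=1$, Baker–Richter proved that $E(1)$ and the Adams summand have unique $E_\infty$ structures [BR1, BR2]. Basterra–Mandell proved that $BP$ has a unique $E_4$ structure [BM]. Angeltveit–Lind [AL] and Lee [Lee] studied uniqueness of the underlying spectrum of $BP\langle n\rangle$. To our knowledge, uniqueness of the $E_1$ structure on $BP\langle n\rangle$ or $E(n)$ was undecided for every $n\ge2$.

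We answer this question at all primes and heights, for all forms of these spectra in the sense of Definition 2.1. First, we treat the connective case.

**Theorem (Theorem 4.4).** *Let $B$ be a form of $BP\langle n\rangle$ at the prime $p$. If $n\le p$, then up to equivalence there is exactly one $E_1$ ring whose underlying ring spectrum is isomorphic to $B$. If $n>p$, there are at least $2^{\aleph_0}$.*

In particular, uniqueness holds for every form of $BP\langle2\rangle$ at every prime. For $n\le p$ the proof shows that an $E_1$ form of $BP\langle n\rangle$ is determined by its formal group law and underlies an $MU$-algebra. Its algebraic K-theory therefore depends only on the formal group law.

Second, we treat the periodic case, where the bound is different.

**Theorem (Theorem 5.2).** *Let $B$ be a form of $E(n)$ at the prime $p$. If $n\le 2p-2$, then up to equivalence there is exactly one $E_1$ ring whose underlying ring spectrum is isomorphic to $B$. If $n>2p-2$, there are at least $2^{\aleph_0}$.*

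We now explain where the two bounds come from. By sparseness, the first obstruction to uniqueness lies in Hochschild degree $2p$. At height $h$, the relevant Hochschild homology is an exterior algebra on $n-h$ generators. For $E(n)$ this confines Hochschild cohomology to degrees at most $n+1$. For $BP\langle n\rangle$, local duality moves the contribution of the $k$-th exterior power to degree $2k$, and this contribution is $p$-adically nonzero exactly when $k\le n-1$.

**Conventions.** Throughout, $p$ is any prime, $q=2p-2$ and $n\ge1$. Spectra are $p$-local. A *ring spectrum* is a monoid in the homotopy category. We use the Araki generators $v_i$, with $v_0=p$, and put $I_h=(v_0,\dots,v_{h-1})$. We write $M\langle t\rangle_e=M_{e+t}$, so that $\operatorname{Hom}^t$ and $\operatorname{Ext}^{a,t}$ refer to maps raising internal degree by $t$. Tensor products of comodules are derived and taken over $BP_*$. Exterior and divided power algebras are denoted $\Lambda$ and $\Gamma$. We write $\widehat M=M\otimes\mathbb Z_p$, and $\mathbb S_p$ for the $p$-complete sphere.

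## 2. Associative structures and Hochschild cohomology

In this section we define forms and reduce both theorems to algebra.

### 2.1. Forms

The following definition is modelled on that of Lawson–Naumann [LN].

**Definition 2.1.** A *form of $BP\langle n\rangle$* is a ring spectrum $B$ with a ring map $BP\to B$ inducing an isomorphism $\mathbb Z_{(p)}[v_1,\dots,v_n]\cong\pi_*B$. A *form of $E(n)$* is defined in the same way, using $\mathbb Z_{(p)}[v_1,\dots,v_n^{\pm1}]$.

**Notation.** Fix a form $B$ of either kind. Let $R$ be the $BP_*$-algebra $\pi_*B$, and put
$$A=BP_*BP\otimes_{BP_*}R .$$
For $j>n$, let $g_j(v_1,\dots,v_n)$ be the image of $v_j$ in $R$, and put $f_j=\eta_R(v_j-g_j)$.

**Proposition 2.2.** *The following hold.*

1. *We have $BP_*B\cong A$ as comodule algebras. This is the quotient of $BP_*BP=BP_*[t_1,t_2,\dots]$ by the regular sequence $(f_j)_{j>n}$, after inverting $\eta_R(v_n)$ in the case of $E(n)$.*
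2. *We have $A\otimes\mathbb Q\cong BP_*\otimes_{\mathbb Z}R\otimes\mathbb Q$, and the comodule algebra $A$ has only countably many automorphisms.*
3. *There is a form $B_0$ with the same coefficient algebra $R$ that is an $E_1$ algebra over $MU$, respectively over $MU[v_n^{-1}]$.*

*Proof.* Since $B$ is a $BP$-module spectrum, multiplication gives a bijection $A\to BP_*B$. The ring map to $BP_*B$ from $BP_*BP$, or from its localization, is therefore onto with the stated kernel. The sequence is regular because $\eta_R$ is flat. This proves (1).

The isomorphism in (2) follows from $BP_*BP\otimes\mathbb Q\cong BP_*\otimes_{\mathbb Z}BP_*\otimes\mathbb Q$. As $A$ is torsion-free, an automorphism is determined by its effect on the ring of primitives $R$, hence by the images of $v_1,\dots,v_n$.

For (3), the kernel of $MU_*\to BP_*\to R$, or of its localization, is generated by a regular sequence. The quotient of an even $E_\infty$ ring by a regular sequence is an $E_1$ algebra over it [An1, §3]. ∎

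**Definition 2.3.** A *realization* is a $BP$-nilpotent complete $E_1$ ring $B'$ with an isomorphism of comodule algebras $BP_*B'\cong A$. Equivalences of realizations are required to respect this isomorphism.

Module spectra over $BP$ are nilpotent complete. So $B_0$ is a realization, as is any $E_1$ ring with underlying ring spectrum $B$. By Proposition 2.2(2), an $E_1$ ring underlies at most countably many realizations.

Call a comodule algebra *extended* if it has the form $A'=BP_*BP\otimes_{BP_*}R'$, where $R'$ is a commutative $BP_*$-algebra concentrated in degrees divisible by $q$. The forgetful functor on comodules is monoidal and exact, and it has the exact right adjoint $BP_*BP\otimes_{BP_*}-$. Hence
$$\mathrm{RHom}_{BP_*BP}(M,A')\simeq \mathrm{RHom}_{BP_*}(M,R').\tag{2.4}$$
A map of commutative comodule algebras $A_0\to A'$ makes $R'$ an $A_0$-algebra, and we put
$$\mathrm{HH}^{s,t}(A_0;R')=\operatorname{Ext}^{s,t}_{A_0\otimes A_0}(A_0,R').$$
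This is derived Hochschild cohomology over $BP_*$. By the same adjunction, it is also Hochschild cohomology with coefficients in $A'$, formed in the derived category of comodules. For $A_0=A$ it vanishes unless $q\mid t$.

### 2.2. Obstruction theory

We use the obstruction theory of Goerss–Hopkins [GH] in the formulation of Pstrągowski–VanKoughnett [PV], and include proofs of the statements that we need.

Let $\mathrm{Syn}$ be the category of hypercomplete $BP$-synthetic spectra. Its objects are certain sheaves of spectra on the finite spectra $P$ with $BP_*P$ projective, and limits are computed objectwise. The first four facts below are from [Pst, §§4–5], and the last is [BHS, Proposition A.13].

- **(S1)** $\mathrm{Syn}$ is stable and presentably symmetric monoidal. It has a compatible t-structure whose heart is the category of $BP_*BP$-comodules. The homotopy objects $\pi_j$ detect equivalences.
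- **(S2)** There is a lax symmetric monoidal functor $\nu$ from spectra to connective objects, with $\pi_j\nu X=BP_*X\langle j\rangle$ for $j\ge0$. The unit $\mathbf 1$ has $\pi_*\mathbf 1=BP_*[\tau]$, and $\mathbf 1_{\le0}\otimes\nu X\simeq BP_*X$.
- **(S3)** Modules over $\mathbf 1_{\le0}$ form the derived category of comodules, as a symmetric monoidal category.
- **(S4)** Inverting $\tau$ is a symmetric monoidal functor to $BP$-local spectra. Together with $\nu$, it identifies $BP$-local spectra with the connective $Y$ for which $\mathbf 1_{\le0}\otimes Y$ lies in the heart.
- **(S5)** A $BP$-local spectrum $X$ is nilpotent complete if and only if $\nu X$ is the limit of its Postnikov tower.

**Lemma 2.5.** *Let $Y$ and $Z$ be connective $E_1$ algebras in $\mathrm{Syn}$, and let $j\ge1$. Suppose that $A_0=\mathbf 1_{\le0}\otimes Y$ is a commutative algebra in the heart, concentrated in degrees divisible by $q$. Suppose that $A'=\pi_0Z$ is extended and that $\pi_jZ\cong A'\langle j\rangle$ as bimodules.*

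*Then an algebra map $Y\to Z_{\le j-1}$ lifts to $Z_{\le j}$ if and only if a class in $\mathrm{HH}^{j+2,j}(A_0;R')$ vanishes. In that case the homotopy classes of lifts form a torsor under $\mathrm{HH}^{j+1,j}(A_0;R')$. If $q\nmid j$, the space of lifts is contractible.*

*Proof.* By [Lur, Corollary 7.4.1.28], the map $Z_{\le j}\to Z_{\le j-1}$ is a square-zero extension by $\Sigma^jA'\langle j\rangle$. So the obstruction is a derivation from $Y$ to $\Sigma^{j+1}A'\langle j\rangle$, and the lifts form a torsor under derivations to $\Sigma^jA'\langle j\rangle$.

Derivations are bimodule maps out of the fiber of $Y\otimes Y\to Y$ [Lur, Theorem 7.3.5.1]. The targets are $\mathbf 1_{\le0}$-modules, so by (S3) we may replace $Y$ by $A_0$ and work with comodules. By (2.4) we have $\operatorname{Ext}^{i}_{BP_*BP}(BP_*,A')=0$ for $i>0$. Homotopy classes of derivations to $\Sigma^iA'\langle j\rangle$ therefore form the group $\mathrm{HH}^{i+1,j}(A_0;R')$ for $i\ge1$. If $q\nmid j$, the whole spectrum of derivations vanishes for degree reasons. ∎

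**Proposition 2.6.** *If $\mathrm{HH}^{j+2,j}(A;R)=0$ for all $j\ge1$, then any two realizations are equivalent.*

*Proof.* For realizations $B'$ and $B''$, Lemma 2.5 and (S5) lift $\nu B'\to A$ to an algebra map $\nu B'\to\nu B''$. It is an isomorphism on $\pi_0$, hence on every $\pi_j$. Now invert $\tau$. ∎

**Proposition 2.7.** *Let $m\ge1$. Suppose that $\mathrm{HH}^{j+1,j}(A;\widehat R)=0$ for $0<j<m$, and that $\mathrm{HH}^{j+3,j}(A;R)=0$ for $j>m$. Then the number of equivalence classes of realizations is at least the cardinality of the image of*
$$\mathrm{HH}^{m+2,m}(A;R)\longrightarrow\mathrm{HH}^{m+2,m}(A;\widehat R).$$

*Proof.* A *$j$-stage* is a connective $E_1$ algebra $X$ over $\mathbf 1_{\le j}$, with an isomorphism $\pi_0X\cong A$, such that $\pi_*\mathbf 1_{\le j}\otimes A\to\pi_*X$ is an isomorphism. Filtering $\mathbf 1_{\le j}$ by its Postnikov tower shows that the last condition is equivalent to $\mathbf 1_{\le0}\otimes_{\mathbf 1_{\le j}}X\simeq A$.

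We first describe how to extend a stage. As a square-zero extension, the commutative algebra $\mathbf 1_{\le j}$ is a pullback
$$\mathbf 1_{\le j}\simeq\mathbf 1_{\le j-1}\times_{\mathbf T}\mathbf 1_{\le0},\qquad \mathbf T=\mathbf 1_{\le0}\oplus\Sigma^{j+1}BP_*\langle j\rangle .$$
For a $(j-1)$-stage $X$, put $\Theta X=\mathbf T\otimes_{\mathbf 1_{\le j-1}}X$. This is a $\mathbf 1_{\le0}$-algebra whose only homotopy objects are $\pi_0=A$ and $\pi_{j+1}=A\langle j\rangle$. So $\Theta X\to A$ is a square-zero extension classified by an element of $\mathrm{HH}^{j+3,j}(A;R)$. If this element vanishes, the sections form a torsor under $\mathrm{HH}^{j+2,j}(A;R)$. For a section $s$, put
$$X^s=X\times_{\Theta X}A .$$
Comparing the Mayer–Vietoris sequences of the two pullbacks shows that $X^s$ is a $j$-stage with truncation $X$.

Now take $j=m$ and $X=(\nu B_0)_{\le m-1}$. Let $B'$ be a realization, and let $f\colon\nu B'\to X$ be an algebra map inducing the identity of $A$. The composite $\nu B'\to X\to\Theta X$ extends over $\mathbf 1_{\le0}\otimes\nu B'=A$ to a section $s(f)$. Taking $B'=B_0$ shows that sections exist. If $f$ factors through $X^s$, then $s(f)=s$.

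For each section $s$, the second hypothesis lets us extend $X^s$ to a tower of $j$-stages $X_j$, $j\ge m$. Let $Y^s$ be its limit. By (S3) and (2.4), the value of $\Sigma^jA\langle j\rangle$ on any $P$ has homotopy only in degree $j$. The fiber of $Y^s\to X_j$ is thus objectwise $(j+1)$-connective, so $Y^s_{\le j}\simeq X_j$. By (S4) and (S5), we have $Y^s\simeq\nu B^s$ for a realization $B^s$. Write $f_s\colon Y^s\to X$ for the projection.

Suppose that $g\colon Y^s\to Y^{s'}$ comes from an equivalence of realizations. The functor $-\otimes\nu\mathbb S_p$ tensors homotopy objects with $\mathbb Z_p$, because $\mathbb S_p$ is a filtered colimit of finite sums of copies of the sphere. By the first hypothesis and Lemma 2.5, the maps $f_s$ and $f_{s'}g$ become homotopic as maps to $X\otimes\nu\mathbb S_p$. Hence $s=s(f_s)$ and $s'=s(f_{s'}g)$ become homotopic as maps to $\Theta X\otimes\nu\mathbb S_p$. This says that $s-s'$ maps to zero in $\mathrm{HH}^{m+2,m}(A;\widehat R)$. ∎

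**Proposition 2.8.** *Suppose that $\operatorname{Ext}^{a,t}_{BP_*}(A^{\otimes r},R)=0$ for $r\in\{1,2\}$, $a\ge2$ and $t\ge0$. Then the underlying ring spectrum of every realization $B'$ is isomorphic to $B$.*

*Proof.* Let $0\le r\le2$ and $j\ge1$. By (2.4), the spectrum of maps from $(\nu B)^{\otimes r}$ to the $j$-th Postnikov layer of $\nu B'$ has
$$\pi_i=\operatorname{Ext}^{j-i,j}_{BP_*}(A^{\otimes r},R).$$
For $i\le0$ this group vanishes: for degree reasons if $j=1$, and by hypothesis if $j\ge2$, the case $r=0$ being clear. By the Milnor sequence, homotopy classes of maps $(\nu B)^{\otimes r}\to\nu B'$ correspond bijectively to comodule maps $H_0(A^{\otimes r})\to A$.

The case $r=1$ gives an equivalence $\nu B\to\nu B'$ inducing the identity of $A$. The cases $r=0$ and $r=2$ show that it preserves the unit and the product up to homotopy. Now invert $\tau$. ∎

## 3. Hochschild homology at height $h$

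We now give a small complex computing $\mathrm{HH}^{*,*}(A;-)$ and determine it one height at a time. Here $B$ is a form of either kind.

### 3.1. A small complex

Let $c_{ij}\in R$ be the coefficient of $t_i$ in the linear part of $f_j$. Define
$$C=R\otimes\Lambda(x_i:i\ge1)\otimes\Gamma(y_j:j>n),\qquad \partial x_i=0,\qquad\partial\gamma_a(y_j)=\gamma_{a-1}(y_j)\sum_ic_{ij}x_i .$$
The internal degrees are $|x_i|=2p^i-2$ and $|y_j|=2p^j-2$. Then $C$ is the direct sum of subcomplexes $C_k$, $k\ge0$, which we index by
$$(C_k)_a=R\otimes\Lambda^{k-a}(x_i)\otimes\Gamma^a(y_j),\qquad 0\le a\le k .$$
The next lemma is the usual calculation for complete intersections, by Tate's method of adjoining variables [Tat] (cf. [GG]).

**Lemma 3.1.** *For an $R$-module $M$ there is a natural isomorphism*
$$\mathrm{HH}^{s,t}(A;M)\cong\bigoplus_{k+a=s}H^a\operatorname{Hom}^t_R(C_k,M).$$

*Proof.* Let $K$ be the Koszul complex on the $f_j$, with exterior generators $e_j$. It is a $BP_*$-flat resolution of $A$. Mark the two factors of $K\otimes K$ by primes, and write $f_j'-f_j''=\sum_i G_{ij}(t_i'-t_i'')$.

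Adjoin exterior variables $x_i$ to $K\otimes K$ with $dx_i=t_i'-t_i''$. The result is quasi-isomorphic to $K\otimes\Lambda(e_j'-e_j'')$. Next adjoin divided power variables $y_j$ with $dy_j=\sum_iG_{ij}x_i-e_j'+e_j''$. This gives a semifree resolution of $K$ over $K\otimes K$. The map $K\otimes K\to R$ kills the $t_i$ and $e_j$ and sends $G_{ij}$ to $c_{ij}$. So the resolution base changes to $C$, with $x_i$ in Hochschild degree $1$ and $y_j$ in Hochschild degree $2$. ∎

### 3.2. The calculation at height $h$

For $0\le h\le n$, put $R_h=v_h^{-1}R/I_h$. The following is a linearized version of the étaleness arguments used to compute $K(h)_*\mathrm{THH}$ by Ausoni–Richter [AR] for $E(n)$, and by Angelini-Knoll–Culver–Höning [ACH, §§4.1, 5.1] for forms of $BP\langle2\rangle$.

**Lemma 3.2.** *The complex $R_h\otimes_RC_k$ is chain homotopy equivalent to $R_h\otimes\Lambda^k(x_1,\dots,x_{n-h})$, placed in degree $0$. In particular, it is contractible if $k>n-h$.*

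*Proof.* Let $\delta_j$ be the part of $\eta_R(v_j)$ that is linear in the $t_i$, reduced modulo $I_h$. Suppose first that $h\ge1$. We use the formula [Rav, §A2.2]
$$\sum\nolimits^F_{i,l}t_i\,\eta_R(v_l)^{p^i}=\sum\nolimits^F_{i,l}v_i\,t_l^{p^i}.$$
Modulo $I_h$, the right side has no linear part. In degree $2p^j-2$, the linear part of the left side is
$$\delta_j+\sum_{i=1}^{j-h}v_{j-i}^{p^i}\,t_i$$
plus a combination of the $\delta_l$ with $l<j$ and the $t_i$ with $i<j-h$. By induction, $\delta_j=0$ for $j\le h$, and for $j>h$ we have
$$\delta_j=-v_h^{p^{j-h}}t_{j-h}+(\text{a combination of }t_1,\dots,t_{j-h-1}).$$
If $h=0$, then $\delta_j$ is $(p-p^{p^j})t_j$ plus a combination of $t_1,\dots,t_{j-1}$.

The linear part of $\eta_R(g_j)$ is a combination of $\delta_1,\dots,\delta_n$, so it involves only $t_1,\dots,t_{n-h}$. Thus over $R_h$, for every $j>n$, the element $\partial y_j$ is a unit times $x_{j-h}$ plus a combination of earlier $x_i$. It follows that
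$$R_h\otimes_RC\cong R_h\otimes\Lambda(x_1,\dots,x_{n-h})\otimes\bigotimes_{j>n}\bigl(\Lambda(\partial y_j)\otimes\Gamma(y_j)\bigr).$$
Each factor $\Lambda(\partial y_j)\otimes\Gamma(y_j)$ is the sum of the ground ring and a contractible complex. ∎

## 4. Associative structures on $BP\langle n\rangle$

In this section $B$ is a form of $BP\langle n\rangle$. We first compute the obstruction groups, and then identify the underlying ring spectrum of a realization.

### 4.1. Hochschild cohomology by local duality

Fix $1\le h\le n$. Put $S=R/I_h=\mathbb F_p[v_h,\dots,v_n]$ and $D=|v_h|+\dots+|v_n|$. For $h-1\le l\le n$, put $N_l=S/(v_h^\infty,\dots,v_l^\infty)$, so that $N_{h-1}=S$. We need the following form of graded local duality.

**Lemma 4.1.** *Let $T$ be a complex of graded free $S$-modules.*

1. *The group $H^a\operatorname{Hom}^t_S(T,S)$ is the $\mathbb F_p$-linear dual of the part of $H_a(N_n\otimes_ST)$ in internal degree $-t-D$.*
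2. *If $R_i\otimes_ST$ is exact for all $l<i\le n$, then $H_a(N_n\otimes_ST)\cong H_{a-n+l}(N_l\otimes_ST)$.*

*Proof.* Part (1) holds because the finite-dimensional spaces $S_e$ and $(N_n)_{-e-D}$ are dual, compatibly with multiplication by $S$.

For (2), use the exact sequences
$$0\to N_{i-1}\to v_i^{-1}N_{i-1}\to N_i\to0 .$$
The middle term is a union of iterated extensions of shifts of $R_i$. So its tensor product with $T$ is exact for $i>l$. ∎

**Theorem 4.2.** *Let $s\ge1$ and $t\ge0$.*

1. *We have $\mathrm{HH}^{s,t}(A;\widehat R)=0$ unless $s$ is even and $s\le2n-2$.*
2. *We have $\mathrm{HH}^{s,t}(A;R)=0$ if $s>\max(2n-2,\,n+1)$.*
3. *If $1\le k\le n-1$ and $q\mid t$, then the image of $\mathrm{HH}^{2k,t}(A;R)\to\mathrm{HH}^{2k,t}(A;\widehat R)$ has at least $2^{\aleph_0}$ elements.*

*Proof.* Apply Lemma 4.1 with $h=1$ and $T=C_k/p$, where $k\ge1$. If $k\ge n$, Lemma 3.2 lets us take $l=0$. Then $H_a(N_n\otimes T)\cong H_{a-n}(T)$, which vanishes in negative internal degrees. If $k<n$, we may take $l=n-k$. Then $H_a(N_n\otimes T)\cong H_{a-k}(N_l\otimes T)$, which vanishes for $a<k$. Since $C_k$ has length $k$, we conclude that
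$$H^a\operatorname{Hom}^t_R(C_k,R/p)=0\quad\text{unless }a=k\le n-1 .$$
The group $H^a\operatorname{Hom}^t_R(C_k,\widehat R)$ is pro-$p$, and its reduction mod $p$ injects into the group above. It therefore vanishes in the same range. By Lemma 3.1, this proves (1).

The quotient $\widehat R/R$ is an $R_0$-module. By Lemma 3.2, we have $\mathrm{HH}^{s,t}(A;\widehat R/R)=0$ for $s>n$. The long exact coefficient sequence and (1) now give (2).

For (3), take $h=l=n-k\ge1$ and $T=S\otimes_RC_k$. By Lemma 4.1, the group $H^k\operatorname{Hom}_R^t(C_k,S)$ is dual to the part of $H_0(S/v_h^\infty\otimes T)$ in degree $-t-D$. The complex $T$ vanishes in negative internal degrees, so this is the degree $-t-D$ part of
$$H_0(R_h\otimes T)=\mathbb F_p[v_h^{\pm1},v_{h+1},\dots,v_n]\cdot x_1\cdots x_k .$$
Since $\gcd(|v_h|,|v_{h+1}|)=q$, this module is infinite-dimensional in every degree divisible by $q$. Hence $H^k\operatorname{Hom}_R^t(C_k,S)$ has $2^{\aleph_0}$ elements.

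Finally, $C_k$ is a complex of free modules with top degree $k$, so $H^k\operatorname{Hom}_R^t(C_k,-)$ preserves surjections. The surjection $R\to S$ factors through $\widehat R$, and (3) follows. ∎

### 4.2. The underlying ring spectrum

We now verify the hypothesis of Proposition 2.8. The case $r=1$ is closely related to the vanishing of odd classes in the Adams spectral sequence for self-maps of $BP\langle n\rangle$, studied in [AL] and [Lee].

**Proposition 4.3.** *We have $\operatorname{Ext}^{a,t}_{BP_*}(A^{\otimes r},R)=0$ for $r\ge1$, $a\ge2$ and $t\ge0$.*

*Proof.* It suffices to prove vanishing for $a\ge1$ with coefficients in $S=R/p$. Indeed, vanishing for $a\ge1$ with coefficients in $\widehat R$ then follows as in Theorem 4.2. With coefficients in $\widehat R/R$ it follows from Proposition 2.2(2).

Resolve $A^{\otimes r}$ by the Koszul complex $K^{\otimes r}$, and put $N=N_n$. By Lemma 4.1(1), it is enough to show that
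$$\operatorname{Tor}_a^{\mathbb F_p[z]}(N[t],\mathbb F_p),\qquad a\ge1,$$
is concentrated in positive internal degrees. Here $t$ and $z$ stand for $r$ copies of the variables $(t_i)_{i\ge1}$ and $(z_j)_{j>n}$, and $z_j$ acts by $f_j$.

We simplify this group by two increasing filtrations. Both are exhaustive and bounded below in each homological degree, so in each case it suffices to treat the associated graded complex.

*First filtration.* Let $\mathfrak m=(v_1,\dots,v_n)\subset S$. The right unit formula gives $\eta_R(v_j)\equiv\sum_{i\ge1} v_it_{j-i}^{p^i}$ modulo $p$ and $(v_1,v_2,\dots)^2$. For degree reasons, each $g_j$ lies in $\mathfrak m^2$. Hence
$$f_j\equiv\sum_{i=1}^nv_i\,t_{j-i}^{p^i}\pmod{\mathfrak m^2}.$$
Filter the Koszul complex by allowing, in filtration $u$ and homological degree $a$, only the elements of $N$ killed by $\mathfrak m^{u+a}$. This lets us assume that $z_j$ acts by the displayed sum.

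*Second filtration.* Filter $\mathbb F_p[t]$ and $\mathbb F_p[z]$ by the sum of the base $p$ digits of all exponents. The associated graded algebras are
$$V=\mathbb F_p[t_{i,e}]/(t_{i,e}^p),\qquad H=\mathbb F_p[z_{j,e}]/(z_{j,e}^p),$$
where $t_{i,e}$ and $z_{j,e}$ are the classes of $t_i^{p^e}$ and $z_j^{p^e}$. The action respects the filtrations, and $z_{j,e}$ acts by the linear form
$$\sum_{i=1}^nv_i^{p^e}\,t_{j-i,\,i+e}.$$
By filtering the bar complex, we are reduced to $\operatorname{Tor}^H_a(N\otimes V,\mathbb F_p)$.

*The graded problem.* Give $t_{i,e}$ the level $i+e$ and $z_{j,e}$ the level $j+e$. A *block* is the finite set of variables of one level in one of the $r$ copies. The linear forms respect blocks, so Tor is multigraded by the polynomial degrees $k_\beta$ in the blocks $\beta$. The multidegree zero contributes only to $\operatorname{Tor}_0$. Fix a nonzero multidegree and discard the blocks with $k_\beta=0$. Now $H$ is finite-dimensional and self-injective.

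Splice the minimal free resolution of $\mathbb F_p$ over $H$ with its $\mathbb F_p$-linear dual. This gives an exact complex $W$ of free $H$-modules. Its generators have the degrees of monomials $z^\mu$ in homological degrees $\ge0$, and of monomials $z^{-\mu}$ in homological degrees $<0$, where $\mu\ge0$. Let $T$ be the part of $(S\otimes V)\otimes_HW$ in our multidegree. For $a\ge1$, the Tor group in question is $H_a(N\otimes_ST)$.

Over $R_i$, the form attached to $z_{j,e}$ is a unit times $t_{j-i,i+e}$ plus terms with smaller first index. These forms are therefore part of a basis of the linear forms, and $R_i\otimes V$ is free over $R_i\otimes H$. So $R_i\otimes_ST$ is exact for $1\le i\le n$, and Lemma 4.1(2) gives
$$H_a(N\otimes_ST)\cong H_{a-n}(T).$$

It remains to see that $T$ lies in positive internal degrees. This is clear in homological degrees $\ge0$. A block of level $\ell$ has one $t$-variable for each $0\le e<\ell$, and its variables with second index $e$ have degree $2p^\ell-2p^e$. Consider a basis element $t^\alpha z^{-\mu}$. Since $\alpha_e\le p-1$ and $k_\beta\ge1$, the contribution of this block to its degree is
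$$2p^\ell k_\beta-2\sum_e\alpha_ep^e+2\sum_e\mu_ep^e\ \ge\ 2p^\ell-2(p^\ell-1)\ >\ 0 .$$
This completes the proof. ∎

### 4.3. The number of associative structures

**Theorem 4.4.** *Let $B$ be a form of $BP\langle n\rangle$ at the prime $p$. If $n\le p$, then up to equivalence there is exactly one $E_1$ ring whose underlying ring spectrum is isomorphic to $B$. If $n>p$, there are at least $2^{\aleph_0}$.*

*Proof.* By Propositions 2.8 and 4.3, these $E_1$ rings are exactly those underlying realizations. There is at least one, namely $B_0$.

Suppose that $n\le p$. If $j\ge1$ is divisible by $q$, then $j+2\ge2p>\max(2n-2,n+1)$. Theorem 4.2(2) and Proposition 2.6 give uniqueness.

Suppose that $n>p$. Let $k$ be the largest integer with $k\le n-1$ and $k\equiv1\pmod{p-1}$. Then $k\ge p$ and $k+p-1\ge n$. Put $m=2k-2$, which is a positive multiple of $q$.

We check the hypotheses of Proposition 2.7, where only multiples $j$ of $q$ matter. The number $j+1$ is odd, so $\mathrm{HH}^{j+1,j}(A;\widehat R)=0$ by Theorem 4.2(1). If $j>m$, then $j+3\ge m+q+3\ge2n+1$, so $\mathrm{HH}^{j+3,j}(A;R)=0$ by Theorem 4.2(2). By Theorem 4.2(3), there are at least $2^{\aleph_0}$ inequivalent realizations. Each $E_1$ ring underlies only countably many of them. ∎

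## 5. Associative structures on $E(n)$

In this section $B$ is a form of $E(n)$. We bound the obstruction groups by a flatness argument, and then construct new $E_1$ structures by regluing an arithmetic square.

### 5.1. Hochschild cohomology

**Proposition 5.1.** *The following hold.*

1. *We have $\mathrm{HH}^{s,t}(A;R)=0$ for $s>n+1$.*
2. *For $s\ge1$, the map $\mathrm{HH}^{s,t}(A;\widehat R)\to\mathrm{HH}^{s,t}(A;\widehat R\otimes\mathbb Q)$ is zero.*
3. *The groups $\mathrm{HH}^{s,t}(A;R\otimes\mathbb Q)$ are countable.*
4. *We have $\operatorname{Ext}^{a,t}_{BP_*}(A^{\otimes r},R)=0$ for $a\ge2$.*

*Proof.* We will use that a countable flat module over a countable graded ring is a sequential colimit of finitely generated free modules. It therefore has projective dimension at most one.

Put $a_0=1$ if $k\le n$, and $a_0=0$ if $k>n$. We claim that $H_a(M\otimes_RC_k)=0$ for all $a\ge a_0$ and all $R$-modules $M$, graded or not. Each residue field $\kappa(\mathfrak p)$ is an algebra over some $R_h$, so the claim holds for it by Lemma 3.2. The module $\kappa(\mathfrak p)/(R/\mathfrak p)$ is a union of iterated extensions of modules $R/\mathfrak q$ with $\mathfrak q\supsetneq\mathfrak p$. Noetherian induction gives the claim for every $R/\mathfrak p$, and hence for every $M$.

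Thus $C_k$ is a free resolution of a countable flat module $F_k$, which is zero for $k>n$. Lemma 3.1 now gives (1).

With rational coefficients, Lemma 3.2 shows that only the summand $k=s$, $a=0$ of Lemma 3.1 can be nonzero, and that $F_s\otimes\mathbb Q$ is finitely generated. This gives (3). For $s\ge1$, Lemma 3.2 with $h=n$ gives $F_s=I_nF_s$. Since $\bigcap_iI_n^i\widehat R=0$, we get $\operatorname{Hom}_R(F_s,\widehat R)=0$. This gives (2).

Finally, $R$ is Landweber exact, so $A$ is flat over $BP_*$ [HS, §2]. It is also countable, which gives (4). ∎

### 5.2. The number of associative structures

Let $f,g\colon U\to U'$ be $E_1$ maps with the same effect on $BP$-homology. Suppose that $BP_*U$ is commutative and concentrated in degrees divisible by $q$, and that $BP_*U'$ is extended from $R'$. By Lemma 2.5, the induced maps $\nu U\to(\nu U')_{\le q-1}$ are canonically homotopic. Their lifts to $(\nu U')_{\le q}$ therefore differ by a well-defined class
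$$\Delta(f,g)\in\mathrm{HH}^{q+1,q}(BP_*U;R').$$
This class is natural in $U$ and $U'$, and it satisfies $\Delta(f,g)+\Delta(g,g')=\Delta(f,g')$.

The regluing in the next proof is analogous to Rector's construction of uncountably many loop structures on $S^3$ [Rec].

**Theorem 5.2.** *Let $B$ be a form of $E(n)$ at the prime $p$. If $n\le2p-2$, then up to equivalence there is exactly one $E_1$ ring whose underlying ring spectrum is isomorphic to $B$. If $n>2p-2$, there are at least $2^{\aleph_0}$.*

*Proof.* By Propositions 2.8 and 5.1(4), these $E_1$ rings are exactly those underlying realizations. If $n\le2p-2$, then $2p>n+1$. Uniqueness follows from Propositions 5.1(1) and 2.6.

Now suppose that $n\ge q+1$. Put $E=B_0$ and $\widehat E=E\wedge\mathbb S_p$. Let
$$\iota\colon\widehat E\to\widehat E_{\mathbb Q},\qquad\phi_0\colon E_{\mathbb Q}\to\widehat E_{\mathbb Q}$$
be the canonical maps. For any $E_1$ map $\phi\colon E_{\mathbb Q}\to\widehat E_{\mathbb Q}$ that agrees with $\phi_0$ on homotopy groups, form the pullback
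$$E^\phi=\widehat E\times_{\widehat E_{\mathbb Q}}E_{\mathbb Q}$$
along $\iota$ and $\phi$. Call its projections $a_\phi$ and $b_\phi$. As maps of rational spectra, $\phi$ and $\phi_0$ are homotopic, so $E^\phi\simeq E$ as spectra. The Mayer–Vietoris sequence identifies $BP_*E^\phi$ with the algebra $\widehat A\times_{\widehat A\otimes\mathbb Q}(A\otimes\mathbb Q)=A$. Hence $E^\phi$ is a realization.

Suppose that $g\colon E^\phi\to E^\psi$ is an equivalence of realizations. By Proposition 5.1(2),
$$0=\iota_*\Delta(a_\phi,a_\psi g)=\Delta(\phi b_\phi,\psi b_\psi g)=b_\phi^*\Delta(\phi,\psi)+\psi_*\Delta(b_\phi,b_\psi g).$$
The map $b_\phi^*$ is the isomorphism induced by $A\to A\otimes\mathbb Q$. So $\Delta(\phi,\psi)$ lies in the image of $\mathrm{HH}^{q+1,q}(A;R\otimes\mathbb Q)$, which is a fixed countable subgroup by Proposition 5.1(3). It therefore suffices to show that $\Delta(\phi,\phi_0)$ takes $2^{\aleph_0}$ values.

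Consider the rational $E_\infty$ rings
$$Q=H\mathbb Q[v_{n-q},\dots,v_{n-1},v_n^{\pm1}],\qquad Q'=H\mathbb Q[v_1,\dots,v_{n-q-1}].$$
Since $E$ is an $MU[v_n^{-1}]$-algebra, we have an equivalence of $E_1$ rings $Q\wedge Q'\to MU[v_n^{-1}]_{\mathbb Q}\to E_{\mathbb Q}$. Put $\widehat Q=Q\wedge\mathbb S_p$, and let $\chi_0\colon Q\to\widehat Q$ be the canonical map.

We have $BP_*Q=BP_*\otimes_{\mathbb Z}Q_*$. So the groups in Lemma 2.5 for maps $Q\to\widehat Q$ are the ordinary Hochschild cohomology groups
$$\mathrm{HH}^{s,t}(Q_*/\mathbb Q;\widehat Q_*)=\operatorname{Hom}^t_{Q_*}(\Omega^s_{Q_*/\mathbb Q},\widehat Q_*).$$
They vanish for $s>q+1$, since $Q_*$ is smooth of dimension $q+1$. There are thus no obstructions to lifting, and every class in $\mathrm{HH}^{q+1,q}(Q_*/\mathbb Q;\widehat Q_*)$ equals $\Delta(\chi,\chi_0)$ for some $E_1$ map $\chi\colon Q\to\widehat Q$. This group is a nonzero $\mathbb Q_p$-vector space, because $Q_*$ is nonzero in every degree divisible by $q$.

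Put $\phi=\chi\wedge\mathrm{id}_{Q'}$. By naturality, the restriction of $\Delta(\phi,\phi_0)$ to $Q$ is the image of $\Delta(\chi,\chi_0)$ under the split injection of coefficients $\widehat Q_*\to\widehat Q_*\otimes Q'_*$. So $\Delta(\phi,\phi_0)$ takes $2^{\aleph_0}$ values. This gives $2^{\aleph_0}$ inequivalent realizations, and hence as many inequivalent $E_1$ rings. ∎

The rings $E^\phi$ all have the same $p$-completion, so Theorem 5.2 does not decide the $p$-complete problem. We close with the answer that we expect in that case.

**Conjecture 5.3.** The $p$-completion of a form of $E(n)$ underlies a unique $E_1$ ring, up to equivalence, if and only if $n\le2p-1$.

**Remark 5.4.** Completion removes the height $h=0$ from Lemma 3.2. This lowers the number of exterior generators from $n$ to $n-1$, which accounts for the shift by one from Theorem 5.2.
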